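\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}

\begin{document}

\title{Finite algebras whose direct powers have few generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d_A(n)$ be the least number of generators of the direct power $A^n$ of a nontrivial finite universal algebra $A$. We prove that for a solvable algebra this function is either linear or exponential, and we give a structural criterion for linear growth. This solves a problem of Kearnes, Kiss and Szendrei. For an arbitrary finite algebra, we prove that either $d_A(n)\ge n/|A|-1$ for all $n$, or $d_A(n)$ is bounded by a power of $\log n$.
\end{abstract}

\section{Introduction}

Let $A$ be a finite algebra with more than one element; its signature is arbitrary. The {\it growth rate} of $A$ is the function $d_A(n)$ equal to the least number of generators of $A^n$. A {\it polynomial} of $A$ is an operation composed of basic operations and constants.

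The study of $d_A(n)$ goes back to P.~Hall \cite{PH}. J.~Wiegold \cite{W} proved that the growth rate of a finite group is logarithmic if the group is perfect and linear otherwise. This alternative was extended to rings and other classical structures in \cite{QR}, and to algebras with a cube term in \cite{K2}. General algebras behave differently. K.~Kearnes, E.~Kiss and \'A.~Szendrei \cite{K1} constructed finite algebras with polynomial growth of every positive integer degree, and unary algebras have exponential growth. D.~Zhuk \cite{Z} showed that $d_A(n)$ is always either bounded by a polynomial or exponential.

For congruences $\beta\le\alpha$, one says that $\alpha$ is {\it abelian over} $\beta$ if
\begin{equation}\label{tc}
t({\bf a},{\bf b})\equiv_\beta t({\bf a}',{\bf b})\quad\Longrightarrow\quad
t({\bf a},{\bf b}')\equiv_\beta t({\bf a}',{\bf b}')
\end{equation}
for every polynomial $t$ and all tuples ${\bf a}\equiv_\alpha{\bf a}'$, ${\bf b}\equiv_\alpha{\bf b}'$. When $\beta=0$, the congruence $\alpha$ is called {\it abelian}. An algebra is {\it solvable} if it has a finite chain of congruences from $0$ to $1$ in which each term is abelian over the preceding one.

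Kearnes, Kiss and Szendrei \cite{K3} asked whether the growth rate of a finite solvable algebra is always linear or exponential. They proved this for nilpotent algebras and for solvable algebras with a pointed cube term. They also found a sufficient condition for linear growth, expressed in terms of the minimal sets of tame congruence theory (see Section \ref{suf}). Zhuk's theorem leaves room for solvable algebras of, say, quadratic growth. We show that there are none, and that the sufficient condition of \cite{K3} is necessary.

\begin{Thm}\label{th1}
Let $A$ be a nontrivial finite solvable algebra. Then $d_A(n)=O(n)$ if and only if

\smallskip
$(*)$ $A=p(U_1,\dots,U_r)$ for some polynomial $p$ and some minimal sets $U_1,\dots,U_r$ of type $\bf 2$.
\smallskip

\noindent More precisely, there is a constant $c>0$ such that $cn\le d_A(n)\le |A|^2n$ for all large $n$ if $(*)$ holds, and $d_A(n)\ge 2^{cn}$ for all large $n$ if $(*)$ fails.
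\end{Thm}

In the terminology of \cite{K3}, condition $(*)$ says that $A$ is a {\it spread} of its minimal sets of type $\bf 2$.

Our proof adapts an idea from A.~Olshanskii's estimate of the orders of relatively free groups (\cite{O}, Lemmas 4, 5 and Proposition 1). He divides the coordinates of a direct power into classes on which the generators agree modulo an abelian normal subgroup. Within one class, a bounded number of generators account for the quotient, and the others are handled by the abelian structure. We have no modules at our disposal, but (\ref{tc}) allows a similar separation of the generators, provided that the classes of coordinates are chosen with some care.

Another problem, posed in \cite{K1}, asks whether the growth rate of a finite algebra can be neither $O(\log n)$ nor $\Omega(n)$. The next theorem does not settle this problem completely, but it confines the possible examples to a narrow range.

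\begin{Thm}\label{th2}
Let $A$ be a nontrivial finite algebra. Then either $d_A(n)\ge n/|A|-1$ for every $n$, or $d_A(n)=O((\log n)^c)$ for some constant $c$.
\end{Thm}

In particular, no finite algebra has growth rate of order $\sqrt n$ or $n/\log n$.

\section{Sufficiency in Theorem 1}\label{suf}

The results of this section are known from \cite{K3}. We include the short arguments and collect the facts needed later.

Let $\alpha$ cover $\beta$ in the congruence lattice of a finite algebra $A$. The {\it minimal sets} of the pair $(\beta,\alpha)$ are the minimal members among the sets $f(A)$, where $f$ is a unary polynomial with $f(\alpha)\not\subseteq\beta$. The theory of D.~Hobby and R.~McKenzie \cite{HM} assigns one of five types to the pair and to its minimal sets. For a finite {\it solvable} algebra, we use the following statements (\cite{HM}, Chapters 2, 4, 5 and 7).

\begin{itemize}
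\item[(T1)] The congruence $\alpha$ is abelian over $\beta$, and the type is $\bf 1$ or $\bf 2$.

\item[(T2)] If the type is $\bf 1$, then $\alpha$ is {\it strongly abelian} over $\beta$. This means that $t(a,{\bf b})\equiv_\beta t(a',{\bf b}')$ implies $t(a,{\bf b}'')\equiv_\beta t(a',{\bf b}'')$ whenever $t$ is a polynomial, $a\equiv_\alpha a'$ and ${\bf b}\equiv_\alpha{\bf b}'\equiv_\alpha{\bf b}''$.

\item[(T3)] Any two elements of an $\alpha$-class are joined by a sequence in this class whose consecutive terms are congruent modulo $\beta$ or lie in a common minimal set of $(\beta,\alpha)$.

\item[(T4)] For a minimal set $U$ of type $\bf 2$, there is a polynomial $\mu$ such that $\mu(x,y,y)=\mu(y,y,x)=x$ for all $x,y\in U$.
\end{itemize}

Call a tuple {\it near-constant} if all its coordinates, with at most one exception, are equal. For a finite set $I$, let $S(I)$ be the subalgebra of $A^I$ generated by the near-constant tuples, and put $S_n=S(\{1,\dots,n\})$. This subalgebra contains the constant tuples, so it is closed under polynomials. Its projection to a subset $I'\subseteq I$ lies in $S(I')$.

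We say that $A$ has {\it property} (NC) if $S_n=A^n$ for all $n$. (This is a strong form of H.~Chen's collapsibility, see \cite{C}.) Counting near-constant tuples, we see that (NC) implies $d_A(n)\le |A|^2n$.

Let $A$ be solvable, let $U$ be a minimal set of type $\bf 2$, and fix $o\in U$. The operation $x+y=\mu(x,o,y)$ has the neutral element $o$ on $U$. Every tuple in $U^n$ is therefore a sum of $n$ tuples with at most one coordinate different from $o$, and so $U^n\subseteq S_n$. If $(*)$ holds, then $A^n=p(U_1^n,\dots,U_r^n)\subseteq S_n$. Thus $(*)$ implies (NC).

For the lower bound, take a nontrivial abelian quotient $B$ of $A$. By a theorem of J.~Berman and R.~McKenzie \cite{BM}, a finite abelian algebra has $2^{O(k)}$ term operations in $k$ variables. A $k$-generated power $B^n$ has at most that many elements. Hence $d_A(n)\ge d_B(n)\ge cn$ for some $c>0$ and all large $n$.

\section{Necessity in Theorem 1}

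Put $q=|A|$, $m=q!$ and $Q=q^{q+1}$.

Let $\alpha$ be abelian over $\beta$, let $t(x_1,\dots,x_k)$ be a polynomial, and let ${\bf b}\in A^k$. We identify variables with their indices. Denote by ${\bf b}[j\to e]$ the result of replacing $b_j$ by $e$. Two variables $j,j'$ are {\it similar at} $\bf b$, with respect to $(\beta,\alpha)$, if $b_j=b_{j'}$ and
$$t({\bf b}[j\to e])\equiv_\beta t({\bf b}[j'\to e])\quad\mbox{for all } e\equiv_\alpha b_j.$$
This is an equivalence relation with at most $Q$ classes, however large $k$ is. The following lemma is in the spirit of the analysis of the term condition in \cite{BM}.

\begin{Lemma}\label{cancel}
Choose several pairwise disjoint sets, each consisting of $m$ variables similar at $\bf b$. In each set, replace the common value of the variables by a single element of the same $\alpha$-class. Then the resulting tuple ${\bf b}'$ satisfies $t({\bf b}')\equiv_\beta t({\bf b})$.
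\end{Lemma}

\begin{proof}
We consider the values of $t$ modulo $\beta$, and only at tuples congruent to $\bf b$ modulo $\alpha$. By (\ref{tc}), a change of some arguments that has no effect for one choice of the remaining arguments has no effect for any choice.

Let $W$ be one of the chosen sets, with old value $b$ and new value $e$. For $V\subseteq W$, let ${\bf b}^V$ be obtained from $\bf b$ by giving the value $e$ to the variables in $V$. Changing the values of two variables of $W$ from $(e,b)$ to $(b,e)$ has no effect, since they are similar. Hence $t({\bf b}^V)$ depends only on $|V|$.

Two of the sizes $0,1,\dots,q$ give the same value of $t$; let $\pi$ be their difference, $1\le\pi\le q$. Then changing any $\pi$ variables of $W$ from $b$ to $e$ has no effect for a suitable choice of the remaining arguments, and hence for every choice. Since $\pi$ divides $m$, changing all of $W$ has no effect. We apply this to the chosen sets one after another.
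\end{proof}

We call the growth of $A$ {\it non-exponential} if $\liminf_{n\to\infty}\frac1n\log d_A(n)=0$. This property passes to nontrivial quotients.

Given $g_1,\dots,g_k\in A^N$, we write ${\bf g}(i)=(g_1(i),\dots,g_k(i))$. For a set $K\subseteq\{1,\dots,k\}$, two coordinates $i,i'$ belong to the same {\it $K$-class} if $g_j(i)=g_j(i')$ for all $j\in K$. There are at most $q^{|K|}$ such classes.

\begin{Lemma}\label{random}
Let $A$ have non-exponential growth, and let $D\ge1$ be an integer. For arbitrarily large $N$, there are generators $g_1,\dots,g_k$ of $A^N$ and a tuple $y\in A^N$ with the following property. If $|K|\le D$ and $I$ is a $K$-class with $|I|\ge N/(2q^D)$, then $y$ takes each value $a\in A$ at least $|I|/(2q)$ times on $I$.
\end{Lemma}

\begin{proof}
Take $k=d_A(N)$ generators and choose $y$ uniformly at random. At most $(kq+1)^D$ classes have to be considered. By Chernoff's inequality, the requirement fails for given $I$ and $a$ with probability at most $\exp(-|I|/(8q))$. The total probability of failure is at most
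$$q(kq+1)^D\exp\bigl(-N/(16q^{D+1})\bigr),$$
and this is less than $1$ for infinitely many $N$.
\end{proof}

\begin{Lemma}\label{lift}
Let $A$ have non-exponential growth, and let $\alpha$ be an abelian congruence such that $A/\alpha$ has property {\rm (NC)}. For every $n$, there is a set $T\subseteq A$ meeting all $\alpha$-classes such that $S_n$ contains every tuple with at most one coordinate outside $T$.
\end{Lemma}

\begin{proof}
We first find a transversal $T_0$ of $\alpha$ such that $T_0^s\subseteq S_s$ for all $s$. Let $P=\{1,\dots,sq^q\}\times (A/\alpha)$. Near-constant tuples over $A/\alpha$ lift to near-constant tuples over $A$, so $S(P)$ maps onto $(A/\alpha)^P$. Choose $f\in S(P)$ with $f(l,B)\in B$ for all $(l,B)\in P$. At least $s$ of the maps $f(l,\cdot)$ coincide, say for $l=l_1,\dots,l_s$. Let $T_0$ be their common image. Projecting $f$ to the coordinates $(l_1,B_1),\dots,(l_s,B_s)$, with arbitrary $B_1,\dots,B_s$, we obtain $T_0^s\subseteq S_s$. Some transversal occurs for infinitely many $s$, and it works for all $s$.

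Let $\lambda:A\to T_0$ send each element to its representative. Apply Lemma \ref{random} with $D=qQm$ and a large $N$, and write $y=t(g_1,\dots,g_k)$. For each $a\in A$, choose a coordinate $i_a$ with $y(i_a)=a$.

From each class of variables similar at ${\bf g}(i_a)$ with respect to $(0,\alpha)$, remove fewer than $m$ variables so that the number of remaining ones is divisible by $m$. Let $J_a$ be the set of removed variables. By Lemma \ref{cancel}, the value $t({\bf g}(i_a))=a$ is unchanged when $\lambda$ is applied to all arguments outside $J_a$.

The set $K=\bigcup_a J_a$ has at most $D$ elements. Take a largest $K$-class, delete all the coordinates $i_a$ from it, and call the result $I$. Then $y$ takes each value at least $N/(2q^{D+1})-q$ times on $I$. For $i\in I$, put
$$y'(i)=t(\lambda g_1(i),\dots,\lambda g_k(i))\equiv_\alpha y(i).$$
Let $T$ consist of the values taken by $y'$ at least $n$ times. If $N$ is large, then $T$ meets every $\alpha$-class.

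Fix $a\in A$, and define tuples $h_j$ on $I\cup\{i_a\}$ by $h_j(i)=\lambda g_j(i)$, except that $h_j(i_a)=g_j(i_a)$ for $j\in J_a$. If $j\in J_a$, then $h_j$ is constant on $I$ and hence near-constant. Otherwise all its values lie in $T_0$. Thus $t(h_1,\dots,h_k)\in S(I\cup\{i_a\})$. This tuple equals $y'$ on $I$ and $a$ at $i_a$. Its projections, with coordinates suitably ordered, give all $n$-tuples having $a$ in one position and elements of $T$ elsewhere.
\end{proof}

\begin{Prop}\label{p1}
Let $A$ be a finite algebra of non-exponential growth with an abelian congruence $\alpha$. If $A/\alpha$ has property {\rm (NC)}, then so does $A$.
\end{Prop}

\begin{proof}
Fix $z\in A^n$; we must show that $z\in S_n$. Take $T$ from Lemma \ref{lift} and a map $\lambda:A\to T$ with $\lambda a\equiv_\alpha a$. Put
$$L=(nQ+1)m,\qquad r=QL,\qquad \delta=\frac1{2qnr}.$$
Let $D_0=0$, $D_{s+1}=D_s+q^{D_s}$ and $D=D_{2r/\delta}$. Apply Lemma \ref{random} with this $D$, and write $y=t(g_1,\dots,g_k)$.

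For each coordinate $i$, consider the classes of variables similar at ${\bf g}(i)$ with respect to $(0,\alpha)$. Form a set $J_i$ by taking $\min(|V|,L)$ variables from every such class $V$. Then $|J_i|\le r$.

{\it Choice of a class of coordinates.} We use a familiar argument of sunflower type. Call a variable $j\notin K$ {\it heavy} for a $K$-class $I$ if $j\in J_i$ for more than $\delta|I|$ coordinates $i\in I$.

Start with $K_0=\emptyset$, and suppose that $K_s$ has been constructed with $|K_s|\le D_s$. Call a $K_s$-class {\it large} if it has at least $N/(2q^{D_s})$ elements. The large classes cover at least $N/2$ coordinates. If every large class has a heavy variable, add one such variable for each of them to obtain $K_{s+1}$. This increases the sum $\sum_i|J_i\cap K_s|$ by more than $\delta N/2$. The sum never exceeds $rN$, so the process stops in fewer than $2r/\delta$ steps.

We obtain a set $K$ with $|K|\le D$ and a $K$-class $I$ without heavy variables such that $|I|\ge N/(2q^D)$. Now choose $i_1,\dots,i_n\in I$ successively so that $y(i_l)=z(l)$ and the sets $J_{i_l}\setminus K$ are pairwise disjoint. This is possible: at each step, at least $|I|/(2q)$ coordinates have the required value of $y$, while the earlier choices exclude at most $(n-1)r\delta|I|<|I|/(2q)$ coordinates.

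{\it Choice of exceptional variables.} We construct pairwise disjoint sets of variables $E_1,\dots,E_n$. Consider in turn each $l$ and each similarity class $V$ at ${\bf g}(i_l)$. Let $\rho\in\{0,\dots,m-1\}$ be the residue of $|V\setminus K|$ modulo $m$.

If $(V\cap J_{i_l})\setminus K$ has at least $\rho$ elements, put $\rho$ of them into $E_l$. Otherwise $V\not\subseteq J_{i_l}$, so $|V\cap J_{i_l}|=L$ and $|V\cap K|>L-m=nQm$. In this case, put into $E_l$ any $m-\rho$ elements of $V\cap K$ that have not been used before. They exist, since each of the at most $nQ$ pairs $(l,V)$ uses at most $m$ variables. The sets $E_l$ are disjoint outside $K$ by the choice of the $i_l$, and inside $K$ by construction.

Let $W_l$ be the symmetric difference of $E_l$ and $\{1,\dots,k\}\setminus K$. For every similarity class $V$ at ${\bf g}(i_l)$, the number $|V\cap W_l|$ is divisible by $m$. Define $h_1,\dots,h_k\in A^n$ by
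$$h_j(l)=\begin{cases}\lambda g_j(i_l)&\mbox{if } j\in W_l,\\ g_j(i_l)&\mbox{otherwise.}\end{cases}$$
Lemma \ref{cancel} gives $t(h_1,\dots,h_k)=z$.

Each variable $j$ belongs to at most one $E_l$. If $j\in K$, then $h_j$ is near-constant, because $g_j$ is constant on $I$. If $j\notin K$, then $h_j$ has at most one coordinate outside $T$. In both cases $h_j\in S_n$, and so $z\in S_n$.
\end{proof}

\begin{Prop}\label{p2}
A nontrivial finite solvable algebra $A$ with property {\rm (NC)} satisfies condition $(*)$.
\end{Prop}

\begin{proof}
Let $P$ be the subalgebra of $A^2$ generated by the diagonal and the squares $U^2$ of all minimal sets of type $\bf 2$. It suffices to prove that $P=A^2$. Indeed, any two elements then lie in a polynomial image of a product of minimal sets of type $\bf 2$. By (NC), a tuple listing all elements of $A$ is a polynomial in near-constant tuples. So $A$ is a polynomial image of a product of sets with at most two elements, and $(*)$ follows by composition.

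Fix a maximal chain of congruences $0=\beta_0<\dots<\beta_h=1$. We prove
$$\beta_u\circ P\circ\beta_v=A^2$$
by descending induction on $u+v$. The case $u=v=0$ is our goal. The equality is clear if $u=h$ or $v=h$. Since $P$ is symmetric, we may assume that $u\le v<h$. Put
$$\beta=\beta_u,\quad \beta^+=\beta_{u+1},\quad \gamma=\beta_v,\quad \gamma^+=\beta_{v+1},\quad R=\beta\circ P\circ\gamma.$$
Then $\beta^+\le\gamma^+$, and $R$ is closed under polynomials. By the inductive hypothesis, any pair can be moved into $R$ in either of two ways: by changing its first entry within its $\beta^+$-class, or by changing its second entry within its $\gamma^+$-class.

Let $a,b\in A$; we show that $(a,b)\in R$. Put
$$M=2q^3m^2,\qquad L=M+Qqm,\qquad L'=M+QL+m,\qquad n=2QL'+1.$$
By (NC), the tuple consisting of $n$ entries $a$ followed by $n$ entries $b$ equals $t(g_1,\dots,g_k)$, where $t$ is a polynomial and the $g_j$ are distinct near-constant tuples, none of them constant. Each $g_j$ takes one value $c_j$ everywhere except at one exceptional coordinate. Let $X_i$ be the set of variables with exceptional coordinate $i$. Then $|X_i|\le q^2$.

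At a coordinate $i\le n$, we use similarity at ${\bf g}(i)$ with respect to $(\beta,\beta^+)$, and we call a variable {\it rare} if its class has fewer than $L$ elements. At a coordinate $i'>n$, we use $(\gamma,\gamma^+)$ and the bound $L'$ instead. At most $QL'$ variables are rare at any coordinate. Since $2nQL'<n^2$, we can fix $i\le n<i'$ such that no variable of $X_{i'}$ is rare at $i$, and no variable of $X_i$ is rare at $i'$.

We shall assign to each variable $j$ a pair $(x_j,y_j)\in R$ with $x_j\equiv_{\beta^+}g_j(i)$ and $y_j\equiv_{\gamma^+}g_j(i')$, in such a way that
\begin{equation}\label{goal}
t({\bf x})\equiv_\beta a,\qquad t({\bf y})\equiv_\gamma b.
\end{equation}
This will give $(a,b)\in R$. A variable outside $X_i\cup X_{i'}$ is called {\it unused} until it is selected below, and an unused variable $j$ carries the pair $(c_j,c_j)$. At most $M$ variables will be used in all, including those of $X_i\cup X_{i'}$.

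To a variable $j\in X_{i'}$, assign a pair $(x_j,g_j(i'))\in R$ with $x_j\equiv_{\beta^+}c_j$. To a variable $j\in X_i$, assign a pair $(g_j(i),y_j)\in R$ with $y_j\equiv_{\gamma^+}c_j$. For each $j\in X_i$, also select $m-1$ unused variables that are similar to $j$ at $i'$ and not rare at $i$. They exist by the choice of $L'$, and their current pair is $(c_j,c_j)$. Give them a pair $(x,y_j)\in R$ with $x\equiv_{\beta^+}c_j$.

Now the second congruence in (\ref{goal}) holds by Lemma \ref{cancel}. The set $F$ of variables with $x_j\ne g_j(i)$ has at most $q^2m$ elements. Each $j\in F$ is not rare at $i$ and satisfies $g_j(i)=c_j$. By (T1), there are two cases.

Suppose that $(\beta,\beta^+)$ has type $\bf 1$. Each $j\in F$ is similar at $i$ to some $j'\ne j$, so
$$t({\bf g}(i)[j\to x_j])\equiv_\beta t({\bf g}(i)[j'\to x_j]).$$
By (T2), replacing $x_j$ by $c_j$ in the $j$-th argument does not change $t$ modulo $\beta$, whatever values the other arguments take in their $\beta^+$-classes. Hence $t({\bf x})\equiv_\beta t({\bf g}(i))=a$.

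Suppose that $(\beta,\beta^+)$ has type $\bf 2$. For each $j\in F$, (T3) gives a sequence $x_j=e_0,e_1,\dots,e_p=c_j$ in one $\beta^+$-class such that $p<q$ and $(e_{s+1},e_s)\in R$ for all $s<p$. Select $pm$ unused variables that are similar to $j$ at $i$ and similar to each other at $i'$. They exist by the choice of $L$, and their current pair is $(c_j,c_j)$. For each $s<p$, give one of them the pair $(e_{s+1},e_s)$, and give $m-1$ others the pair $(e_s,e_s)$. The second entries stay in their $\gamma^+$-class because $\beta^+\le\gamma^+$.

In $\bf y$, each $e_s$ with $s<p$ has been placed in $m$ variables similar at $i'$. In $\bf x$, if we count the variable $j$ itself, each $e_s$ with $s<p$ occupies $m$ variables similar at $i$, while the entry $e_p=c_j$ is no change. When this has been done for all $j\in F$, Lemma \ref{cancel} gives both congruences (\ref{goal}). The number of used variables is at most $2q^2+q^2(m-1)+q^3m^2\le M$, as promised.
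\end{proof}

Let $A$ be a nontrivial finite solvable algebra of non-exponential growth. The trivial algebra has property (NC). Applying Proposition \ref{p1} down a solvable series, we see that $A$ has (NC), and so it satisfies $(*)$ by Proposition \ref{p2}. Thus, if $(*)$ fails, then $d_A(n)\ge2^{cn}$ for some $c>0$ and all large $n$. Together with Section \ref{suf}, this proves Theorem \ref{th1}.

\section{Proof of Theorem 2}

Let $q=|A|$, and suppose that the first alternative fails. Then for some $N$, the algebra $A^N$ has generators $g_1,\dots,g_k$ with $N>q(k+1)$. We fix them throughout this section.

We call the numbers $1,\dots,N$ {\it colours}. The first $N-q$ colours are {\it ordinary}, and the last $q$ are {\it spare}. Consider the following linear system, whose unknowns $z_i$ are indexed by the ordinary colours:
\begin{equation}\label{sys}
\sum_{i:\ g_j(i)=a}z_i=0\qquad (1\le j\le k,\ a\in A).
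\end{equation}
Since $N-q>kq$, it has a nonzero solution over every field. Fix an integer solution $(z_i)$ and a colour $i_0$ with $u=z_{i_0}>0$. By (\ref{sys}), for each $j$ there is an ordinary colour $i_j\ne i_0$ with $g_j(i_j)=g_j(i_0)$.

Let $\Omega$ be a finite set and $R$ a subalgebra of $A^\Omega$. For a colouring $\chi:\Omega\to\{1,\dots,N\}$, the map $g\mapsto g\circ\chi$ is a homomorphism $A^N\to A^\Omega$. Therefore:

\smallskip
$(**)$ if $g_1\circ\chi,\dots,g_k\circ\chi\in R$, then $R$ contains every function that is constant on each colour class.
\smallskip

Call a family of pairwise disjoint subsets of $\Omega$ {\it free} if $R$ contains all functions that are constant on each member and on the complement of their union. A free family remains free when we delete members or unite some of them.

\begin{Lemma}\label{glue}
A family of pairwise disjoint sets is free if all its subfamilies with fewer than $N$ members are free.
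\end{Lemma}

\begin{proof}
By induction, we may assume that the family is $X_1,\dots,X_r$ with $r\ge N$ and that its proper subfamilies are free. Let $f$ be constant on each $X_l$ and on the complement $X_0$ of their union.

Give $X_0$ the colour $i_0$. Since $q\le N-1\le r$, we can assign the other $N-1$ colours to $X_1,\dots,X_r$ so that all of them are used and $f$ is constant on each colour class. The function $g_j\circ\chi$ is constant on $X_0\cup X_l$, where $X_l$ is a set of colour $i_j$. It lies in $R$, because the family without $X_l$ is free. By $(**)$, $f\in R$.
\end{proof}

\begin{Lemma}\label{refine}
Let $\mathcal Y$ be a family of pairwise disjoint sets, all disjoint from a set $Z\subseteq\Omega$. Let $\chi$ be a colouring of $Z$ by ordinary colours. Suppose that, for every $j$, the level sets of $g_j\circ\chi$ together with $\mathcal Y$ form a free family. Then the colour classes of $\chi$ together with $\mathcal Y$ form a free family.
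\end{Lemma}

\begin{proof}
Let $f$ be constant on each colour class, on each member of $\mathcal Y$, and on the rest of $\Omega$. Extend $\chi$ by giving the level sets of $f$ in $\Omega\setminus Z$ distinct spare colours. Then every $g_j\circ\chi$ lies in $R$ by the hypothesis, and $f\in R$ by $(**)$.
\end{proof}

We regard $H=\{0,1\}^w$ as the usual hypercube graph. A vertex is even or odd according to the sum of its entries, and an edge is a set of two vertices.

\begin{Lemma}\label{cube}
There is a number $w$, depending only on $g_1,\dots,g_k$, with the following property. Let $\mathcal Y$ and the sets $Z_v$, $v\in H=\{0,1\}^w$, together form a family of pairwise disjoint subsets of $\Omega$. Identify each $X\subseteq H$ with $\bigcup_{v\in X}Z_v$. If $\mathcal Y$ together with any family of pairwise disjoint edges is free, then $\mathcal Y\cup\{Z_v\}$ is free for every even vertex $v$.
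\end{Lemma}

\begin{proof}
All collections of subsets of $H$ below consist of sets with at most $u+1$ vertices. Call such a collection $\mathcal T$ {\it good} if $\mathcal Y$ together with any family of pairwise disjoint members of $\mathcal T$ is free. By the hypothesis, the edges form a good collection. We enlarge it by the following rule.

\smallskip
{\it Let $\mathcal T$ be good, and let $\mathcal T'$ be another collection. Suppose that for each $X\in\mathcal T'$ and each $F\subseteq H\setminus X$ with $|F|\le N(u+1)$, some subset of $H\setminus F$ has a colouring $\chi$ by ordinary colours such that $X$ is a colour class and every level set of every $g_j\circ\chi$ is a disjoint union of members of $\mathcal T$. Then $\mathcal T\cup\mathcal T'$ is good.}
\smallskip

To prove the rule, let $\mathcal X$ be a family of pairwise disjoint members of $\mathcal T\cup\mathcal T'$. We use induction on the number of its members outside $\mathcal T$; if there are none, there is nothing to prove. By Lemma \ref{glue}, we may assume that $|\mathcal X|<N$. Choose $X\in\mathcal X\setminus\mathcal T$, let $F$ be the union of the other members, and take the corresponding colouring $\chi$. For each $j$, replace $X$ by members of $\mathcal T$ that partition the level sets of $g_j\circ\chi$. By induction, the resulting family together with $\mathcal Y$ is free. Now Lemma \ref{refine}, applied to $\mathcal Y\cup(\mathcal X\setminus\{X\})$, shows that $\mathcal Y\cup\mathcal X$ is free.

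We apply the rule in three stages. The number $w$ is chosen so large that $w\ge k+N(u+1)$ and there are enough vertices of each parity outside $F$ in stages 2 and 3.

1. {\it Pairs of vertices of opposite parity.} Let $X=\{x,y\}$ be such a pair, not an edge. The graph $H$ is $w$-connected, so by Menger's theorem there are $w$ internally disjoint paths from $x$ to $y$. Choose $k$ of them avoiding $F$. Give $X$ the colour $i_0$, and give the interior of the $j$-th path the colour $i_j$. Then $g_j\circ\chi$ is constant on the whole $j$-th path and on the interior of each other path. All these are paths with an even number of vertices. Hence the level sets are disjoint unions of edges.

2. {\it Sets of $u$ even vertices.} Give such a set $X$ the colour $i_0$. Give each other ordinary colour $i$ to $z_i$ new even vertices if $z_i>0$, and to $-z_i$ new odd vertices if $z_i<0$, always avoiding $F$. By (\ref{sys}), every level set has equally many even and odd vertices. So it is a disjoint union of pairs from stage 1.

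3. {\it Smaller sets of even vertices.} Suppose that our good collection contains all sets of $e$ even vertices, where $1<e\le u$. Let $p$ be a prime divisor of $e$. Take a solution of (\ref{sys}) modulo $p$ with entries $z'_i\in\{0,\dots,p-1\}$, one of which equals $1$. Give colour $i$ to $z'_ie/p$ even vertices outside $F$. Any prescribed set $X$ of $e/p$ even vertices outside $F$ can be made a colour class in this way. The size of every level set is divisible by $e$, so we may add all sets of $e/p$ even vertices.

Repeating stage 3, starting with $e=u$, we reach $e=1$.
\end{proof}

Now let $\Omega=\{0,1\}^\nu$ and $c=N(N+w)$. Let $R$ be generated by the functions $\Omega\to A$ that depend on at most $c$ of the $\nu$ variables. A {\it subcube of codimension} $D$ is a subset of $\Omega$ defined by fixing the values of $D$ variables.

\begin{Prop}\label{p3}
Every family of pairwise disjoint subcubes is free for this subalgebra $R$.
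\end{Prop}

\begin{proof}
We use induction on the largest codimension $D$ in the family and, for a given $D$, on the number of members of codimension $D$. By Lemma \ref{glue}, we may assume that there are fewer than $N$ members. If $D\le N+w$, then together they involve at most $c$ variables, and the required functions are among the generators of $R$.

Let $D>N+w$. Choose a member $C$ of codimension $D$, and let $\mathcal Y$ consist of the other members. For each $Y\in\mathcal Y$, mark a variable that is fixed to different values in $C$ and $Y$. Then release $w$ unmarked variables among those fixed in $C$.

The resulting subcube is disjoint from all members of $\mathcal Y$. It is the union of $2^w$ translates $Z_v$ of $C$, indexed by $v\in\{0,1\}^w$, where $Z_0=C$. An edge of this hypercube corresponds to a subcube of codimension $D-1$. By induction, $\mathcal Y$ together with any family of pairwise disjoint edges is free. Hence $\mathcal Y\cup\{C\}$ is free by Lemma \ref{cube}.
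\end{proof}

Applying Proposition \ref{p3} to the family of all points of $\Omega$, we obtain $R=A^\Omega$. Hence $d_A(2^\nu)\le \nu^cq^{2^c}$. For $\nu=\lceil\log_2n\rceil$, the algebra $A^n$ is a homomorphic image of $A^{2^\nu}$, and Theorem \ref{th2} follows.

\section{Examples and questions}

For nilpotent algebras, exponential growth is detected in \cite{K3} by the existence of a nontrivial strongly abelian quotient of a finite power. This test cannot replace condition $(*)$ for solvable algebras.

\medskip

{\bf Example 1.} Define a multiplication on $A=\{0,1,a,b\}$ by
$$x0=x,\qquad 0y=1\ \ (y\ne0),\qquad xy=0\ \ (x,y\ne0).$$
The classes $\{0\}$ and $\{1,a,b\}$ define a congruence $\alpha$, and $A/\alpha$ is a group of order $2$. On a product of $\alpha$-classes, every polynomial is a constant or a projection. So $\alpha$ is abelian and $A$ is solvable. If a product $xy$ in $A^n$ lies in $\{a,b\}^n$, then it equals $x$. Thus every generating set contains $\{a,b\}^n$, and $d_A(n)\ge2^n$.

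Now consider a strongly abelian quotient of $A^n$, and write $\bf 0$, $\bf 1$ for the constant tuples. For $x\in\{0,1\}^n$ we have $x{\bf 0}={\bf 0}x$, so $x=x{\bf 0}$ is identified with ${\bf 0}{\bf 0}={\bf 0}$ in the quotient. An arbitrary $x=x{\bf 0}$ is then identified with $x{\bf 1}\in\{0,1\}^n$. Hence the quotient is trivial.

\medskip

{\bf Example 2.} Let $A=\mathbb F_2^r$, regarded as a module over the ring of $r\times r$ matrices over $\mathbb F_2$. The free module of rank $k$ is $A^{rk}$, so $d_A(n)=\lceil n/r\rceil$. Therefore the coefficients in the linear lower bounds of Theorems \ref{th1} and \ref{th2} cannot be chosen independently of the algebra.

\medskip

The exponent $c$ in our proof of Theorem \ref{th2} depends on $A$ and is large. What remains of the problem from \cite{K1} is the following.

\medskip

{\bf Question 1.} Does $d_A(n)=O((\log n)^c)$ imply $d_A(n)=O(\log n)$ for every finite algebra $A$?

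\medskip

By Theorem \ref{th2}, the sequence $\log d_A(n)/\log n$ has no limit points strictly between $0$ and $1$. By Theorem \ref{th1}, it tends to $1$ or to infinity when $A$ is solvable.

\medskip

{\bf Question 2.} Does $\log d_A(n)/\log n$ converge to an integer for every nontrivial finite algebra of non-exponential growth?

\begin{thebibliography}{99}

\bibitem{BM} J. Berman, R. McKenzie, Clones satisfying the term condition, Discrete Math. 52 (1984), 7--29.

\bibitem{C} H. Chen, Quantified constraint satisfaction and the polynomially generated powers property, Algebra Universalis 65 (2011), 213--241.

\bibitem{PH} P. Hall, The Eulerian functions of a group, Quart. J. Math. 7 (1936), 134--151.

\bibitem{HM} D. Hobby, R. McKenzie, The Structure of Finite Algebras, Contemporary Mathematics 76, Amer. Math. Soc., 1988.

\bibitem{K1} K. A. Kearnes, E. W. Kiss, \'A. Szendrei, Growth rates of algebras, I: pointed cube terms, J. Aust. Math. Soc. 101 (2016), 56--94.

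\bibitem{K2} K. A. Kearnes, E. W. Kiss, \'A. Szendrei, Growth rates of algebras, II: Wiegold dichotomy, Internat. J. Algebra Comput. 25 (2015), 555--566; arXiv:1311.6189.

\bibitem{K3} K. A. Kearnes, E. W. Kiss, \'A. Szendrei, Growth rates of algebras, III: finite solvable algebras, Algebra Universalis 76 (2016), 199--222.

\bibitem{O} A. Olshanskii, Finite groups and rings generating varieties of rapid growth, arXiv:2606.04577 (2026).

\bibitem{QR} M. Quick, N. Ru\v{s}kuc, Growth of generating sets for direct powers of classical algebraic structures, J. Aust. Math. Soc. 89 (2010), 105--126.

\bibitem{W} J. Wiegold, Growth sequences of finite groups, J. Austral. Math. Soc. 17 (1974), 133--141.

\bibitem{Z} D. Zhuk, The size of generating sets of powers, J. Combin. Theory Ser. A 167 (2019), 91--103.

\end{thebibliography}

\end{document}
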